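# Stable chirped Lambert W-kink solitons of the complex cubic-quintic Ginzburg–Landau equation with intrapulse Raman scattering on open sets of coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known Lambert W-kinks of the complex cubic-quintic Ginzburg–Landau equation with intrapulse Raman scattering require four or five relations among its seven coefficients, together with an amplifying quintic term. We prove that chirped Lambert W-kinks exist on open sets of all seven coefficients and are nonlinearly asymptotically stable there. Their intensity is a fractional-linear function of $W(e^{\sigma})$, where $\sigma$ is a smooth stretching of the travelling coordinate that we determine to leading order. The parameter domains include the usual laser regime of linear loss, saturating nonlinear gain and positive Kerr effect. Every intensity contrast can be realized. Localized perturbations decay at an algebraic rate.

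## 1. Introduction

The complex Ginzburg–Landau equation describes envelopes in media where gain and loss compete with dispersion and nonlinearity [1]. Its cubic-quintic version (CQGLE) is a standard model of mode-locked lasers and amplified fibre links [2]. For short pulses one adds intrapulse Raman scattering (IRS), which can change the stability of localized structures [3].

Nisha, Maan, Goyal, Raju and Kumar [4] found an exact chirped kink of the CQGLE with IRS in terms of the Lambert function $W$, the inverse of $We^W$ [5]. It has one exponential tail and one tail that decays like the inverse distance, and it exists for a two-parameter family of coefficients. Vassilev [6] extended it to four three-parameter families. Uzunov et al. [7,8] obtained further exact kinks and compared them with simulations. Lambert W-kinks have also appeared in transmission networks [9] and membrane models [10]. All the Lambert W-kinks of [4,6] have quintic gain, and none has linear loss. The background of the kink of [4] is unstable (see Section 2). We know of no stability theorem for a Lambert W-kink of this model.

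Weak fronts between two wave trains were constructed by Howard and Kopell [11]. Their stability was proved by Kapitula [12] and by Doelman, Sandstede, Scheel and Schneider [13]. Lin, van Kan and Knobloch [14] recently studied finite-amplitude fronts of the nearly real cubic equation asymptotically and numerically. In these fronts the group velocities on both sides point strictly towards the core, and both tails are exponential. An algebraic tail arises when the front moves with one of the group velocities, as for the contact defects of [15]. For viscous conservation laws such "sonic" shocks were treated by Matsumura and Nishihara [16], Fries [17] and Howard [18].

In this work we construct Lambert W-kinks as sonic fronts between stable continuous waves. Theorem 1 gives their existence with no relation imposed on the coefficients. Theorem 2 gives their nonlinear stability with no unverified spectral assumption on the kink, and Section 3.3 gives explicit parameter domains. The slow-manifold construction is in the spirit of [11,13], and the concave weight in the stability proof adapts the idea of [16]. Unlike the solutions of [4,6], our kinks are not in closed form, because the function $\sigma$ is explicit only to leading order in a small parameter.

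## 2. Model equation

We use the model of [4],

$$
iU_z+\tfrac12U_{tt}+\gamma|U|^2U=i\delta U+i\beta U_{tt}+i\epsilon|U|^2U-\nu|U|^4U+i\mu|U|^4U+T_r(|U|^2)_tU. \tag{1}
$$

Here $z$ is the propagation distance and $t$ the retarded time. The coefficients $\delta,\epsilon,\mu$ are the linear, cubic and quintic gain, and $\gamma,\nu$ give the nonlinear refraction. The spectral filtering is $\beta>0$, and $T_r$ is the IRS coefficient. Put

$$
I=|U|^2,\quad D=\beta+\tfrac i2,\quad g=\delta+\epsilon I+\mu I^2,\quad h=\gamma I+\nu I^2,\quad f=g+ih .
$$

Then (1) reads

$$
U_z=DU_{tt}+f(I)U-iT_rI_tU. \tag{2}
$$

A subscript $I$ will denote differentiation with respect to $I$.

For $I>0$ with $g(I)>0$ there is a continuous wave (cw)

$$
U=\sqrt I\,e^{i[Qt+(h-Q^2/2)z]},\qquad Q(I)=\pm\sqrt{g/\beta},
$$

where one sign is fixed throughout. Multiply it by $e^{R+i\Theta}$ and linearize in the frame $\xi=t-uz$. Modes $(R,\Theta)\propto e^{i\omega\xi}$ evolve with the matrix

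$$
\mathcal A(\omega)=\big(-\beta\omega^2+i(u-Q)\omega\big)\mathbb 1+
\begin{pmatrix}2Ig_I&\frac12\omega^2-2i\beta Q\omega\\[2pt] 2Ih_I+2i(\beta Q-T_rI)\omega-\frac12\omega^2&0\end{pmatrix}. \tag{3}
$$

At $\omega=0$ the eigenvalues are $2Ig_I$ and $0$. If $g_I\ne0$, the second continues as

$$
\lambda(\omega)=i(u-c_g)\omega-d\,\omega^2+O(\omega^3), \tag{4}
$$

where

$$
n=\frac{h_I}{g_I},\qquad c_g=Q(1-2\beta n),\qquad d=\beta+\frac n2+\frac{\beta Q(1+n^2)-T_rI}{IQ_I}. \tag{5}
$$

Thus $c_g$ is the inverse group velocity and $d$ is the phase diffusion coefficient.

We call the cw **stable** if $g_I<0$, $d>0$, and both eigenvalues of $\mathcal A(\omega)$ have negative real part for all real $\omega\ne0$. This property does not depend on $u$. It persists under small changes of $I$ and the coefficients: (4) controls small $\omega$, the real parts are $-\beta\omega^2+O(|\omega|)$ for large $\omega$, and continuity controls the rest.

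The kink of [4] with background intensity $I_0$ has $\epsilon=-\frac{11}4\beta I_0$ and $\mu=2\beta+\frac{25}4\beta^3$. Hence $g_I(I_0)=\frac54\beta(1+10\beta^2)I_0>0$, and its background is unstable even to uniform perturbations.

## 3. Chirped kink solutions

We look for solutions

$$
U_*=\rho(\xi)e^{i(\phi(\xi)-kz)},\qquad \xi=t-uz,
$$

and write $I=\rho^2$ and $Z=\kappa+iq=\rho'/\rho+i\phi'$, where a prime means $\partial_\xi$. The chirp is $\delta\omega=-q$. Equation (2) becomes the three-dimensional real system

$$
I'=2\kappa I,\qquad D(Z'+Z^2)+uZ+f(I)+ik-2iT_r\kappa I=0. \tag{6}
$$

On the curve $Z=iQ(I)$ the vector field is $I'=0$, $DZ'=-iF(I)$, where

$$
F=uQ+h-\frac g{2\beta}+k,\qquad F_I=Q_I\,(u-c_g). \tag{7}
$$

A Lambert W-kink should join a simple zero $b$ of $F$ to a double zero $a$. Let

$$
\Pi(I)=Q(a)+Q_I(a)(I-a)+Q[a,a,b]\,(I-a)^2
$$

be the parabola interpolating $Q$ at $a,a,b$, with square brackets denoting divided differences. The conditions $F(a)=F_I(a)=F(b)=0$ are equivalent to

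$$
\gamma=\frac{\epsilon}{2\beta}-u\,\Pi_I(0),\qquad \nu=\frac{\mu}{2\beta}-u\,Q[a,a,b],\qquad k=\frac{\delta}{2\beta}-u\,\Pi(0). \tag{8}
$$

We shall see that (8) does not constrain the coefficients, but determines $u$, $b$ and $k$. Newton's remainder formula gives

$$
F=u(Q-\Pi)=u\,Q[a,a,b,I]\,(I-a)^2(I-b). \tag{9}
$$

Differentiating $\beta Q^2=g$ gives

$$
Q_{III}=\frac{3\Delta\,Q_I}{4g^2},\qquad \Delta=\epsilon^2-4\delta\mu. \tag{10}
$$

If $\Delta\ne0$, third-order divided differences of $Q$ therefore do not vanish on an interval of stable cws.

We use $\pi=(\beta,\delta,\epsilon,\mu,T_r,a,b,u)$ as parameters, define $\gamma,\nu,k$ by (8), and set

$$
\eta=u\,(a-b)^2 .
$$

A point $\pi_0$ is **admissible** if $\eta=0$, $\Delta\neq0$, and every cw with intensity in the closed segment between $a$ and $b$ is stable. This allows $u=0$ with arbitrary contrast, and also $a=b$ with arbitrary $u$. All constants $c,C>0$ and all $O$-terms below are uniform for $\pi$ near a given admissible point.

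### 3.1. Lambert W-kink solitons

**Theorem 1.** *Let $\pi_0$ be admissible. For all $\pi$ near $\pi_0$ with $\eta\ne0$, Eq. (1) has a solution $U_*$ with intensity and chirp*

$$
I(\xi)=a+\frac{b-a}{1+W(e^{\sigma(\xi)})},\qquad \delta\omega=-Q(I)+O(\eta), \tag{11}
$$

*where $\sigma(0)=0$ and*

$$
\sigma'=\eta\,\big(G(I)+O(\eta)\big),\qquad G(I)=-\frac{Q[a,a,b,I]}{Q_I(I)\,d(I)}\ne0. \tag{12}
$$

*It joins the stable cws of intensities $b$ and $a$. The coefficient vectors $(\beta,\gamma,\delta,\epsilon,\mu,\nu,T_r)$ obtained in this way form an open subset of $\mathbb R^7$. Each of them carries a family of such kinks parametrized by $a$.*

*Proof.* At $\pi_0$, Eq. (9) shows that $F=F_I=0$ on the segment between $a$ and $b$. So each $(I,iQ(I))$ on it is an equilibrium of (6) with $u=c_g(I)$, and $(1,iQ_I)$ lies in the kernel of its Jacobian.

Let $\chi$ be the characteristic polynomial of this Jacobian. The linearization of (6) is the stationary linearized equation for $(R,R',\Theta')$. Adjoining $\Theta$ adds one zero eigenvalue, so

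$$
i\omega\,\chi(i\omega)=|D|^{-2}\det\mathcal A(\omega).
$$

By stability, the right side is nonzero for real $\omega\neq0$. By (4), it has exactly a double zero at $\omega=0$. Hence the Jacobian has a simple zero eigenvalue and no other eigenvalue on the imaginary axis.

We now use the centre manifold theorem with parameters, for an equilibrium [19] or a compact arc of equilibria [20]. Under the spectral condition just checked, it gives a family of locally invariant curves, of any prescribed finite smoothness, jointly in the parameters. At $\pi_0$ the curve passes through the given equilibria and is tangent there to the kernel. We thus obtain a $C^8$ function $Z(I;\pi)$ with invariant graph, defined near the segment and near $\pi_0$. At $\pi_0$ it satisfies $Z=iQ$ and $Z_I=iQ_I$ on the segment.

Substituting $Z'=2\kappa IZ_I$ in (6) gives

$$
\kappa\mathcal M=Dq^2-iuq-f-ik,\qquad \mathcal M=D(2IZ_I+\kappa+2iq)+u-2iT_rI .
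$$

The real and imaginary parts are

$$
\kappa\operatorname{Re}\mathcal M=\beta(q^2-Q^2),\qquad \kappa\operatorname{Im}\mathcal M=(q-Q)\Big(\frac{q+Q}2-u\Big)-F. \tag{13}
$$

Eliminating $q-Q$ yields

$$
\kappa\,\mathcal N=-F,\qquad \mathcal N=\operatorname{Im}\mathcal M-\frac{q+Q-2u}{2\beta(q+Q)}\operatorname{Re}\mathcal M. \tag{14}
$$

When $Z=iQ$, $Z_I=iQ_I$ and $u=c_g$, Eq. (5) gives

$$
\mathcal N=\operatorname{Im}\mathcal M-n\operatorname{Re}\mathcal M=2IQ_Id\neq0.
$$

So $\mathcal N$ stays away from zero for $\pi$ near $\pi_0$.

Between $a$ and $b$, Eq. (9) gives $F,F_I=O(\eta)$. Equations (14), (13) and (7) then give, in this order,

$$
\kappa,\ \kappa_I=O(\eta),\qquad q-Q,\ q_I-Q_I=O(\eta),\qquad u-c_g=O(\eta). \tag{15}
$$

Consequently $\mathcal N=2IQ_Id+O(\eta)$.

Put $I=b+(a-b)x$. By (9) and (14), the flow on the invariant curve is exactly

$$
x'=\eta\,\widehat G\,x(1-x)^2,\qquad \widehat G=-\frac{2I\,Q[a,a,b,I]}{\mathcal N}=G+O(\eta). \tag{16}
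$$

Since $\widehat G\ne0$, every solution in $(0,1)$ joins $0$ and $1$. With $x=W/(1+W)$, Eq. (16) becomes $(W+\ln W)'=\eta\widehat G$. After a translation of $\xi$, this is (11)–(12). By (13), $q=Q$ at both ends.

Finally, the Jacobian determinant of $(u,b)\mapsto(\gamma,\nu)$ in (8) is $u\,Q_I(a)\,Q[a,a,b,b]$, which is nonzero. By the implicit function theorem, all seven coefficients and $a$ can be varied freely, and they determine $u$ and $b$. ∎

At $I=a$ all the errors in (15) vanish. The kink therefore moves exactly with the group velocity of that cw, and

$$
I-a\sim\frac{b-a}{\eta G(a)\,\xi}\qquad(\eta G(a)\xi\to+\infty).
$$

The other tail is exponential.

We can also compare (11) with the unstretched Lambert profile. The function $X(s)=W(e^s)/(1+W(e^s))$ satisfies

$$
\Big|s\frac{dX}{ds}\Big|=\frac{W|W+\ln W|}{(1+W)^3}\le1.
$$

For any constant $\lambda$ with the sign of $\sigma'$, it follows that

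$$
\sup_\xi\Big|I(\xi)-a-\frac{b-a}{1+W(e^{\lambda\xi})}\Big|\le|a-b|\,\sup_\xi\Big|\ln\frac{\sigma'}{\lambda}\Big|. \tag{17}
$$

### 3.2. Nonlinear stability

Write $U=U_*\,(1+v(z,\xi))$. With $W=W(e^{\sigma(\xi)})$, define

$$
\|v\|_{\theta,m}^2=\int_{\mathbb R}(1+W^{-1})^{\theta}(1+W)^m\,\big(|v|^2+|v'|^2\big)\,d\xi .
$$

The weight grows like $|\xi|^m$ along the algebraic tail. Along the other tail it is bounded if $\theta=0$ and grows exponentially if $\theta>0$.

**Theorem 2.** *Let $\pi_0$ be admissible, $0\le\theta<1$ and $1<m_0<m<2$. There are a neighbourhood of $\pi_0$ and constants $c_0,C>0$ such that the following holds for every kink of Theorem 1 with $\pi$ in this neighbourhood. If $\|v(0)\|_{\theta,m}\le c_0$, then the solution of (1) exists for all $z\ge0$, and*

$$
\|v(z)\|_{\theta,m}\le C\|v(0)\|_{\theta,m},\qquad \lim_{z\to\infty}\sup_\xi|v(z,\xi)|=0 .
$$

*If $\theta>0$, then also*

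$$
\sup_\xi|v(z,\xi)|\le C\,(1+\eta^2z)^{-(m-m_0)/4}\,\|v(0)\|_{\theta,m}. \tag{18}
$$

The constants $c_0$ and $C$ do not depend on $\eta$.

*Proof.* **Step 1: the perturbation equation.** The function $v$ solves

$$
v_z=Dv''+(2DZ+u)v'+(1+v)\big\{f(I|1+v|^2)-f(I)-iT_r[I(|1+v|^2-1)]'\big\}.
$$

The weight is at least $1$ and has bounded logarithmic derivatives of orders one and two. So $D\partial_\xi^2$ generates an analytic semigroup on the weighted $L^2$ space, and the other terms map weighted $H^1$ smoothly into weighted $L^2$.

By semilinear parabolic theory [21, Ch. 3], there is a unique local solution. It lies in weighted $H^2$ for $z>0$ and continues as long as its weighted $H^1$ norm stays bounded. This regularity justifies the energy identities below.

While $v$ is small, put $p=\ln(1+v)=R+i\Theta$ and $K=\Theta'$. The norms of $p$ and $v$ are equivalent, and

$$
p_z=\mathcal Lp+\mathcal R,\qquad \mathcal Lp=Dp''+(2DZ+u)p'-2iT_rIR'+\Gamma R, \tag{19}
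$$

where $\Gamma=2If_I-4iT_r\kappa I$ and

$$
|\mathcal R|\le C(|p'|^2+R^2). \tag{20}
$$

Differentiating (6) shows that $\mathcal LZ=0$. This is the translation mode.

**Step 2: the weight.** Let $y=(q-Q(b))/(Q(a)-Q(b))$ be the normalized chirp. Call a function of $y\in[0,1]$ *regular* if its derivatives, up to the orders used below, are bounded uniformly in $\pi$.

By (15), $q_I$ stays away from zero. Hence $y\asymp x$ and $1-y\asymp1-x$, and (16) becomes

$$
y'=\eta\,\widetilde G(y)\,y(1-y)^2, \tag{21}
$$

with $\widetilde G$ and $1/\widetilde G$ regular. Define

$$
\tilde n=\frac{\operatorname{Im}\Gamma}{\operatorname{Re}\Gamma},\qquad \ell(\cdot)=\operatorname{Im}(\cdot)-\tilde n\operatorname{Re}(\cdot),\qquad J=\frac{\kappa}{q'}=\frac1{2Iq_I},
$$

$$
\Psi=\ell(p)=\Theta-\tilde nR,\qquad S=R-JK .
$$

Since $\ell(\Gamma)=0$, we have

$$
\ell(\mathcal Lp)=c_1K'+c_2R''+c_3K+c_4R'.
$$

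The coefficients are regular, with $c_1=\ell(iD)$ and $c_4=\ell(2DZ+u-2iT_rI)$. By (5) and (15),

$$
\tilde d:=c_1+c_4J=d+O(\eta)\ge c .
$$

The identity $\mathcal LZ=0$ gives $c_1q''+c_2\kappa''+c_3q'+c_4\kappa'=0$. Use it to eliminate $c_3$, and substitute $R'=JK'+J'K+S'$ in the term $c_4R'$. The result is

$$
\Psi_z=\tilde d\Big(K'-\frac{y''}{y'}K\Big)-c_2\frac{\kappa''}{q'}K+c_4S'+c_2R''+\ell(\mathcal R). \tag{22}
$$

Choose

$$
\psi(y)=y^{1-\theta}(1-y)^{2-m},\qquad w=\frac{|\eta|\,\psi(y)}{\tilde d\,|y'|}\asymp y^{-\theta}(1-y)^{-m}.
$$

Then $w$ is equivalent to the weight in $\|\cdot\|_{\theta,m}$. Put

$$
r=|\eta|(1-y),\qquad P=r^2(y+\theta).
$$

Equation (21) has three consequences:

- The $\xi$-derivative of a regular function is $O(ry)$.
- $w'/w=O(r(y+\theta))=O(\sqrt P)$ and $w''/w=O(\eta^2)$.
- $\kappa''/q'=\partial_y\big(y'\,\partial_y(Jy')\big)$ is $r^2$ times a regular function.

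Now set

$$
M=\frac{(w\tilde dy')'}{y'}+wc_2\frac{\kappa''}{q'}.
$$

The first term equals $|\eta|\psi_y\operatorname{sgn}y'$, so its $\xi$-derivative is $|\eta||y'|\psi_{yy}$. Moreover,

$$
\psi_{yy}=-\psi\left[\frac{\theta(1-\theta)}{y^2}+\frac{2(1-\theta)(2-m)}{y(1-y)}+\frac{(2-m)(m-1)}{(1-y)^2}\right].
$$

That derivative is therefore negative and comparable to $-wP$. The derivative of the second term of $M$ is $O(|\eta|wP)$. For small $\eta$ we conclude that

$$
|M|\le C|\eta|w,\qquad c\,wP\le-M'\le C\,wP. \tag{23}
$$

**Step 3: the phase estimate.** Let $E_0=\int w\Psi^2$ and

$$
\mathcal D_f=\int w\,(S^2+R'^2+R''^2+K'^2),\qquad \mathcal D=\mathcal D_f+\int wK^2 .
$$

Since $R=JK+S$, we have $\mathcal D\asymp\int w(R^2+|p'|^2+|p''|^2)$. Multiply (22) by $w\Psi$ and integrate by parts:

$$
\frac12\frac{dE_0}{dz}=-\int w\tilde d\,\Psi'K-\int M\Psi K-\int\big[(wc_4\Psi)'S+(wc_2\Psi)'R'\big]+\int w\Psi\,\ell(\mathcal R).
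$$

Because $K=\Psi'+(\tilde nR)'$, the second term is

$$
-\int M\Psi K=\frac12\int M'\Psi^2+\int(M'\Psi+M\Psi')\,\tilde nR .
$$

By (23), the last integral is at most $C|\eta|\int w(\sqrt P|\Psi|+|\Psi'|)|R|$.

The third term is at most $C\int w(\sqrt P|\Psi|+|\Psi'|)(|S|+|R'|)$. We also have $|\Psi'-K|\le C(|R'|+|\eta||R|)$ and $|R|\le C|K|+|S|$. Young's inequality, (20) and (23) now give, for small $\eta$,

$$
\frac{dE_0}{dz}\le-c\int w\,(K^2+P\Psi^2)+C\mathcal D_f+C\|p\|_\infty\mathcal D. \tag{24}
$$

**Step 4: an energy for each cw.** To absorb $\mathcal D_f$, we use the closed system satisfied by $Y=(R,K)$:

$$
R_z=\beta R''-\tfrac12K'+L_1+\operatorname{Re}\mathcal R,\qquad K_z=\big(\tfrac12R''+\beta K'+L_2+\operatorname{Im}\mathcal R\big)'. \tag{25}
$$

Here $L_1,L_2$ are linear combinations of $R,R',K$. By (15), their coefficients are within $O(\eta)$ of those for the cw of intensity $I(\xi)$.

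Let $\mathcal B_I$ be the constant-coefficient operator in (25) for a fixed cw, and put $J_I=1/(2IQ_I)$. We claim that there is a quadratic form $\mathcal E_I(Y)\asymp\|Y\|^2_{H^1\times L^2}$ such that solutions of $Y_z=\mathcal B_IY+\mathcal F$ satisfy

$$
\frac{d\mathcal E_I}{dz}\le-c\big(\|R-J_IK\|_{L^2}^2+\|R'\|_{H^1}^2+\|K'\|_{L^2}^2\big)+C\|Y\|_{H^2\times H^1}\|\mathcal F\|_{L^2\times H^{-1}}. \tag{26}
$$

Write $\langle\omega\rangle=\sqrt{1+\omega^2}$ and $V=(\langle\omega\rangle\hat R,\hat K)$. In these Fourier variables the symbol of $\mathcal B_I$ is

$$
\mathcal C=T\mathcal AT^{-1},\qquad T=\operatorname{diag}(\langle\omega\rangle,i\omega).
$$

By (3) it is smooth at $\omega=0$, where

$$
\mathcal C(0)=2Ig_I\begin{pmatrix}1&-J_I\\0&0\end{pmatrix}.
$$

It suffices to find measurable Hermitian matrices $H(\omega)$, with $c\le H\le C$, such that

$$
2\operatorname{Re}V^*H\mathcal CV\le-c\big(|\hat R-J_I\hat K|^2+\omega^2|V|^2\big). \tag{27}
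$$

We do this in three frequency ranges.

- For small $|\omega|$, the left eigenvectors of $\mathcal C$ are $l_1=(1,-J_I)+O(\omega)$ and $l_2=(0,1)+O(\omega)$. Their eigenvalues have real parts at most $-c$ and $-c\omega^2$. Take $H=l_1^*l_1+l_2^*l_2$.
- For large $|\omega|$, both off-diagonal entries of $\mathcal C$ equal $-\frac i2\omega|\omega|+O(|\omega|)$. Thus $\mathcal C+\mathcal C^*=-2\beta\omega^2\mathbb 1+O(|\omega|)$. Take $H=\mathbb 1$.
- On the remaining compact set, the eigenvalues of $\mathcal C$ have negative real parts. Take the solution of $H\mathcal C+\mathcal C^*H=-\mathbb 1$.

In each range (27) holds, uniformly for $I$ between $a$ and $b$. Then $\mathcal E_I=\int V^*HV\,d\omega$ satisfies (26).

**Step 5: localization.** Take finitely many smooth functions $\chi_j$ on $[0,1]$ with $\sum\chi_j^2=1$, each supported in an interval of length at most $s$. Let $I_j$ be the intensity at a point of the $j$-th interval. Put

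$$
\zeta_j=\chi_j(y)\sqrt w,\qquad Y_j=\zeta_jY,\qquad E_1=\sum_j\mathcal E_{I_j}(Y_j).
$$

In this step $C_s$ may depend on $s$, while $c$ and $C$ do not. We have $|\zeta_j'|+|\zeta_j''|\le C_s|\eta|\sqrt w$. For $\eta$ small depending on $s$, it follows that

$$
E_1\asymp\int w(R^2+|p'|^2),\qquad \sum_j\|Y_j\|^2_{H^2\times H^1}\le C\mathcal D .
$$

Multiplying (25) by $\zeta_j$ gives $\partial_zY_j=\mathcal B_{I_j}Y_j+\mathcal F_j$. The forcing $\mathcal F_j$ has three parts:

- the differences of the coefficients in $L_1,L_2$, which are $O(s+|\eta|)$ on the support of $\zeta_j$;
- commutators containing $\zeta_j'$ or $\zeta_j''$;
- the nonlinear terms.

In the second equation of (25) we use $\zeta_j\Phi'=(\zeta_j\Phi)'-\zeta_j'\Phi$, so that the outer derivative is absorbed by the $H^{-1}$ norm. This gives

$$
\sum_j\|\mathcal F_j\|^2_{L^2\times H^{-1}}\le(Cs+C_s|\eta|)^2\,\mathcal D+C_s\int w|\mathcal R|^2 .
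$$

On the support of $\zeta_j$ we also have $J-J_{I_j}=O(s+|\eta|)$. The dissipation terms in (26) therefore sum to at least $\frac12\mathcal D_f-(Cs+C_s|\eta|)\mathcal D$. Summing (26) over $j$ yields

$$
\frac{dE_1}{dz}\le-c\mathcal D_f+(Cs+C_s|\eta|)\mathcal D+C_s\mathcal D^{1/2}\Big(\int w|\mathcal R|^2\Big)^{1/2}. \tag{28}
$$

**Step 6: closing the estimate.** Let $E=E_0+\Lambda E_1$. First choose $\Lambda$ large enough to absorb $C\mathcal D_f$ in (24). Then choose $s$ small, and finally $\eta$ small. With these choices $E\asymp\|p\|_{\theta,m}^2$.

Since $w\ge c$, Sobolev's inequality and (20) give $\|p\|_\infty\le CE^{1/2}$ and

$$
\int w|\mathcal R|^2\le C\big(\|p'\|_\infty^2+\|R\|_\infty^2\big)E\le C\mathcal DE.
$$

Equations (24) and (28) combine to

$$
\frac{dE}{dz}\le-c\Big(\mathcal D+\int wP\Psi^2\Big)+CE^{1/2}\mathcal D. \tag{29}
$$

If $E(0)$ is small, a continuity argument shows that $E$ does not increase. The solution is then global, the norm bound holds, and $\int_0^\infty\mathcal D\,dz<\infty$.

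By (19), both $\|p'\|_{L^2}^2$ and the absolute value of its $z$-derivative are at most $C\mathcal D$. Hence $\|p'\|_{L^2}\to0$, and

$$
\|p\|_\infty^2\le2\|p\|_{L^2}\|p'\|_{L^2}\to0.
$$

**Step 7: the rate.** Let $\theta>0$, and let $\widetilde E$ be the energy built with $m_0$ in place of $m$. Since $P\ge\theta\eta^2(1-y)^2$, Eq. (29) gives

$$
\frac{d\widetilde E}{dz}\le-c\eta^2\|p\|^2_{\theta,m_0-2}.
$$

Hölder's inequality gives

$$
\|p\|_{\theta,m_0}\le\|p\|_{\theta,m_0-2}^{\vartheta}\,\|p\|_{\theta,m}^{1-\vartheta},\qquad \vartheta=\frac{m-m_0}{m-m_0+2}.
$$

By Step 6, the ratio $\mathcal Y=\widetilde E/\|v(0)\|_{\theta,m}^2$ therefore obeys $d\mathcal Y/dz\le-c\eta^2\mathcal Y^{1/\vartheta}$. Integrating gives $\mathcal Y\le C(1+\eta^2z)^{-(m-m_0)/2}$, which implies (18). ∎

### 3.3. Parameter domains

It remains to exhibit admissible points. Take $u=0$, so that $\gamma=\epsilon/2\beta$ and $\nu=\mu/2\beta$. Put

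$$
\alpha=\frac1{2\beta},\qquad \tau=\frac{2T_r}{\beta(1+\alpha^2)},\qquad A=-\frac{2Ig_I}{\beta},\qquad B=A+2Q(\tau I-2Q).
$$

Then $n=\alpha$ and $d=\beta(1+\alpha^2)B/A$. The eigenvalues of $\mathcal A/\beta$ solve

$$
\lambda^2+(2\omega^2+A+4i\alpha Q\omega)\lambda+(1+\alpha^2)\,\omega^2(\omega^2+B+i\alpha\tau I\omega)=0 .
$$

By the Routh–Hurwitz criterion, both roots of $\lambda^2+(b_1+ib_2)\lambda+e_1+ie_2$ have negative real part exactly when $b_1>0$ and $b_1^2e_1+b_1b_2e_2>e_2^2$. For $\omega\neq0$ the second condition reads

$$
(2\omega^2+A)^2(\omega^2+B)+4\alpha^2\tau IQ\,\omega^2(2\omega^2+A)>(1+\alpha^2)\alpha^2\tau^2I^2\omega^4 .
$$

Comparing powers of $\omega^2$, we find that the cw is stable whenever

$$
A>0,\qquad B>0,\qquad \tau Q\ge0,\qquad (1+\alpha^2)\alpha^2\tau^2I^2\le4(A+B)+8\alpha^2\tau IQ. \tag{30}
$$

**The laser regime.** Take

$$
\beta=\tfrac12,\quad \delta=-\tfrac1{10},\quad \epsilon=1,\quad \mu=-\tfrac12,\quad T_r=1,\quad \gamma=1,\quad \nu=-\tfrac12 .
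$$

Then $\Delta=\frac45$, $\alpha=1$, $\tau=2$ and $Q=\sqrt{4/5-(I-1)^2}$. On the whole upper branch $1<I<1+\sqrt{4/5}$ we have $Q<1<I$, so

$$
A=4I(I-1)>0,\qquad B=A+4Q(I-Q)>0 .
$$

The last inequality in (30) becomes $3I^2-4I+4QI-2Q^2\ge0$. Its left side is at least $I(3I-4+2Q)$. This is positive for $I\ge\frac43$, and also for $1<I<\frac43$, where $Q>\frac12$.

Any two distinct intensities on this branch are therefore joined by a stable Lambert W-kink, for small $u\ne0$ and $\gamma,\nu$ given by (8). The resulting open set of coefficients has

$$
\delta<0,\qquad \epsilon>0,\qquad \gamma>0,\qquad \mu<0,\qquad \nu<0.
$$

All five signs are opposite to those required in [4]. IRS enlarges the available range: with $T_r=0$ one finds $B=4[(I-1)(2I-1)-\frac45]$, so the cws with $1<I\le\frac75$ would be unstable.

**Arbitrary contrast.** Let $a\neq b$ be any positive numbers. Take $\delta=\beta Q_0^2$, $\epsilon=-\beta$, $\mu=0$ and $\tau=Q_0^2$, with $Q_0$ large. Then $\Delta=\beta^2$, $Q=\sqrt{Q_0^2-I}$ and $A=2I$, and $B>0$ between $a$ and $b$. For each such $Q_0$, condition (30) holds once $\beta$ is large enough.

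Uniformly in $\beta$ and on the segment,

$$
Q[a,a,b,I]=-\frac{1+O(Q_0^{-2})}{16Q_0^5},\qquad \frac{Q_Id}{\beta(1+\alpha^2)}=Q_I+\frac QI-\frac\tau2=-\frac{Q_0^2}2\big(1+O(Q_0^{-1})\big).
$$

So $G$ is constant up to a relative error $O(Q_0^{-1})$. Choose $Q_0$ large, then $\beta$ large, then $u$ small, and apply (17). For any prescribed end intensities and any tolerance, this gives an open set of coefficients carrying a stable kink whose intensity is uniformly within that tolerance of

$$
a+\frac{b-a}{1+W(e^{\lambda\xi})},\qquad \lambda=\eta G(a).
$$

**Weak kinks at finite speed.** Consider any coefficients with $\Delta\ne0$. Suppose they possess a stable cw of intensity $I_*$ at which $\partial_Ic_g=0$ and $c_g\ne0$. By (7), the choice $a=b=I_*$, $u=c_g(I_*)$ satisfies (8) and is admissible.

Keep the coefficients fixed and move $a$ away from $I_*$. The Jacobian computed in Theorem 1 is nonzero, so (8) determines $u$ and $b$. Equations (7), (9) and (10) show that $I_*$ is a simple zero of $\partial_Ic_g$. Since $b=a$ would require $\partial_Ic_g(a)=0$, we have $b\ne a$.

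Thus a family of stable kinks emanates from every such cw. By (10), (12) and (17), their intensity is the unstretched Lambert profile up to an error $O((a-b)^2)$, with

$$
\lambda=-\frac{u\,(a-b)^2\,\Delta}{8\,g(a)^2\,d(a)} .
$$

## 4. Conclusion

Chirped Lambert W-kinks of the CQGLE with IRS exist on open sets of all seven coefficients, whereas the families of [4,6] have codimension five and four. They are nonlinearly asymptotically stable, with decay rates arbitrarily close to $z^{-1/4}$ for sufficiently localized perturbations. They occur with linear loss, saturating gain and positive Kerr effect, and suitable coefficients realize any contrast. Their algebraic tail appears because the kink travels with the group velocity of one of its backgrounds.

The proofs require $u(a-b)^2$ to be small, and we have not computed a numerical threshold. The intensity of our kinks is monotone, so they do not pass through zero as the kink of [4] does. Stability for large $u(a-b)^2$ is not addressed here.
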